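# Cauchy-perturbative matching and outer boundary conditions on a Kerr background: Stability and convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Cauchy-perturbative matching to Kerr black holes of any subextremal spin. For linear gravitational perturbations we prove that the method is stable and convergent, uniformly in time. The Weyl scalar $\psi_0$ is evolved in three dimensions on a domain of any shape that contains the region $r<R$. It is matched to finitely many coupled radial wave equations for the multipoles $\ell\le L$. Every $R>5M$ is allowed if $L$ is large, and every $L$ is allowed if $R$ is large. For smooth data the error is $O(R^{-3/2}L^{-n})$ for every $n$, and the waveform at null infinity converges faster than any power of $L$. As a special case, freezing $\psi_0$ on a distant boundary causes no superradiant instability.

## I. Introduction

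A simulation of a radiating compact object on a finite grid needs boundary data that represent the missing exterior. It also needs a way to carry the signal to null infinity. Rupright, Abrahams and Rezzolla [1] met both needs by matching a three-dimensional (3D) Cauchy evolution to one-dimensional (1D) wave equations for the multipoles of a Schwarzschild perturbation. The accuracy and stability of this method were studied numerically [1–3]. The extension to a Kerr background was left for future work.

Much has been achieved since for nonrotating backgrounds. Buchman and Sarbach [4] improved the common condition of freezing $\psi_0$ to a hierarchy of absorbing conditions, including corrections of first order in $M/R$. Such conditions are now used in nonlinear evolutions [5]. Exact boundary and waveform kernels are known for each multipole of the Regge–Wheeler and Zerilli equations [6]. Bishoyi, Field and Lau [7] recently obtained them for the Teukolsky equation with $a=0$.

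The boundary can also be removed by hyperboloidal or characteristic methods [8], which evolve the full angular dependence out to null infinity. On Kerr, the Teukolsky equation has been projected on spherical harmonics to give coupled 1D equations [9]. As Barack and Giudice observe there, this requires a cutoff in $\ell$ whose error must be controlled. To our knowledge, no finite multipole exterior on Kerr has been proved stable or convergent for all time.

Rotation creates two obstacles. First, the multipoles couple, so a cutoff changes the equations for the modes that are kept. Second, the discarded modes are reflected at the boundary, and a reflecting wall around a rotating hole can produce exponential growth [10].

In this paper we overcome both by matching the field $\psi_0$. For every $|a|<M$ the resulting scheme *(a)* needs only finitely many 1D equations in the far region, *(b)* accepts an outer boundary of any shape, *(c)* obeys a stability estimate that is uniform in time, in the cutoff and in the boundary, and *(d)* converges faster than any power of the cutoff, from the horizon to null infinity. The results concern the linear equation, in the interior as well as the exterior. They are analytic, and we report no simulations.

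Section II describes the method, and Section III states the results. Section IV contains the proofs.

## II. The matching method on a Kerr background

The method of [1] matches the extrinsic curvature and relies on spherical symmetry. On Kerr we use $\psi_0$ instead. It is gauge invariant, and it determines a regular vacuum perturbation up to gauge and changes of mass and spin [11]. Its equation also contains a first time derivative that acts as a damping term at large radii [12]. We show that this damping outweighs superradiance.

### A. Teukolsky formulation

We use Boyer–Lindquist coordinates with $M=1$, $|a|<1$ and $\Delta=r^2-2r+a^2=(r-r_+)(r-r_-)$. Let $\psi_0$ refer to the Kinnersley tetrad, and put $u=\Delta\psi_0$. All fields have spin weight 2. Teukolsky's equation [13] becomes $\mathcal Tu=F$, where

$$
\mathcal T=-\partial_r\Delta\partial_r+\Delta^{-1}(\mathcal K-\Delta')^2+8r\partial_t+\mathcal A,
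\qquad \mathcal K=(r^2+a^2)\partial_t+a\partial_\phi, \tag{1}
$$

$$
\mathcal A=D-a^2\sin^2\theta\,\partial_t^2+4ia\cos\theta\,\partial_t-2a\partial_t\partial_\phi,
\qquad
D=-\frac{\partial_\theta\sin\theta\,\partial_\theta}{\sin\theta}-\frac{(\partial_\phi+2i\cos\theta)^2}{\sin^2\theta}. \tag{2}
$$

The operators $\partial_t$, $\partial_\phi$ and $\mathcal A$ commute with $\mathcal T$. We consider retarded solutions, which vanish before the source is switched on. A Cauchy problem with smooth compactly supported data reduces to this form through a cutoff in time.

We use the following consequence of Millet's decay theorem for the untruncated equation. It follows from Theorem 1.2 of [14] in the Sobolev form proved there; see also [15].

**(D)** *Let $F$ be smooth and compactly supported in $r>r_+$, and let $u$ be the retarded solution. In ingoing Kerr coordinates, with advanced time $v$, the field $\Delta u$ is smooth up to the future horizon. It and each of its derivatives are $O(v^{-2})$ as $v\to\infty$, uniformly on bounded intervals $r_+\le r\le r_b$.*

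### B. Angular decomposition

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm on the unit sphere. The harmonics ${}_2Y_{\ell m}$, $\ell\ge2$, are eigenfunctions of $D+4$ with eigenvalue $\ell(\ell+1)$. Hence

$$
\|u\|_1^2:=\langle(D+4)u,u\rangle\ \ge\ \max\{6\|u\|^2,\ \|u_\phi\|^2\}. \tag{3}
$$

Let $P_L$ project on $\ell\le L$, and put $P_L^\perp=1-P_L$. We allow $L=1$, for which $P_L=0$. The only part of $\mathcal T$ that fails to commute with $P_L$ is $\mathcal A$, which changes $\ell$ by at most 2. Thus

$$
[\mathcal T,P_L^\perp]=[-a^2\sin^2\theta\,\partial_t^2+4ia\cos\theta\,\partial_t,\ P_L^\perp]\,P^\perp_{L-2}. \tag{4}
$$

For $u=\sum_{\ell\le L}u_{\ell m}(t,r)\,{}_2Y_{\ell m}$, the equation $P_L(\mathcal Tu-F)=0$ is the finite 1D system

$$
\begin{aligned}
&\Big\{-\partial_r\Delta\partial_r+\Delta^{-1}\big[(r^2+a^2)\partial_t+iam-\Delta'\big]^2+(8r-2iam)\partial_t+\ell(\ell+1)-4\Big\}u_{\ell m}\\
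&\qquad+\sum_{\ell'\le L}\big[-a^2(\sin^2\theta)_{\ell\ell'}\partial_t^2+4ia(\cos\theta)_{\ell\ell'}\partial_t\big]u_{\ell'm}=F_{\ell m},
\end{aligned} \tag{5}
$$

where $(f)_{\ell\ell'}=\langle f\,{}_2Y_{\ell'm},{}_2Y_{\ell m}\rangle$. Systems of this type appear in [9].

### C. Matching

Suppose first that the 3D domain $\mathsf N$ is the region $r<R$. The coupling then has three parts.

1. *Extraction.* The amplitudes $\langle\partial_ru,{}_2Y_{\ell m}\rangle$, $\ell\le L$, are read from the interior solution at $r=R$.
2. *Evolution.* They serve as Neumann data for (5) on $r>R$.
3. *Reconstruction.* The sum $\sum_{\ell\le L}u_{\ell m}(t,R)\,{}_2Y_{\ell m}$ gives Dirichlet data for $\mathsf N$.

In contrast to [1], extraction and reconstruction take place on the same surface. This gives the scheme a weak formulation, which also applies to other shapes such as a cube.

Let $\mathsf N$ be any open spatial region with $\{r<R\}\subset\mathsf N\subset\{r<R'\}$. Let $V$ be the closed subspace of $L^2(dr\,d\Omega)$ spanned by the fields that vanish outside $\mathsf N$ and the fields with $\ell\le L$. Let $Q$ be the orthogonal projection on $V^\perp$. Since $V$ is invariant under multiplication by bounded functions of $r$, the operator $Q$ commutes with them. It therefore acts on locally square integrable fields. For $r<R$ it vanishes, and for $r>R'$ it equals $P_L^\perp$.

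A **matched solution** is a field $u\in H^1_{\rm loc}$ that vanishes for $t<0$ and satisfies

$$
Qu=0,\qquad \iint\langle\mathcal Tu-F,w\rangle\,dr\,dt=0 \tag{6}
$$

for all compactly supported $w\in H^1$ with $Qw=0$. One integration by parts is understood. Such a field solves the full Teukolsky equation in $\mathsf N$ and the system (5) for $r>R'$. For a spherical boundary, (6) is the weak form of steps 1–3. For $L=1$ it is the condition $\psi_0=0$ on $\partial\mathsf N$.

The waveform is read off along the outgoing principal null rays. Define

$$
Z[u]=r^3\Big(u_r-\frac{\mathcal K-\Delta'}{\Delta}\,u\Big)-3r^2u,\qquad
\mathcal N[u]=-\tfrac12\lim_{r\to\infty}\partial_tZ[u]. \tag{7}
$$

The limit is taken in $L^2(d\tau\,d\Omega)$, in outgoing Kerr coordinates with retarded time $\tau$. For an outgoing expansion $\psi_0=r^{-5}\Phi+\cdots$, this gives $\mathcal N=\partial_\tau^2\Phi$. The Teukolsky–Starobinsky identities relate $\Phi$ to the asymptotic $\psi_4$ and to the radiated energy [16].

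## III. Stability and convergence

Fix $|a|<1$ and any radii $5<r_1<r_2<r_3$. Put

$$
E=r\|u_t\|^2+r\|u_r\|^2+r^{-1}\|u\|_1^2,
$$

$$
\|u\|_{\mathcal X_p}^2=\int_{\mathbb R}\int_{r_1}^\infty r^pE\,dr\,dt,\qquad
\|F\|_{\mathcal Y_p}^2=\int_{\mathbb R}\int_{r_1}^\infty r^{p-1}\|F\|^2\,dr\,dt .
$$

These norms extend over all time and carry no exponential weight.

**Theorem 1 (stability).** *There are constants $C_0$ and $C$, depending only on $a,r_1,r_2,r_3$, with the following property. Suppose that*

$$
R\ge r_3,\qquad L\ge1,\qquad LR\ge C_0 . \tag{8}
$$

*Then every $F\in\mathcal Y_0$ supported in $t\ge0$, $r\ge r_2$ has a unique matched solution, and*

$$
\|u\|_{\mathcal X_0}\le C\|F\|_{\mathcal Y_0}.
$$

Errors made near the boundary or in the exterior module are therefore amplified by at most a fixed factor, with no loss of derivatives. The next result allows sources anywhere outside the hole.

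**Theorem 2 (convergence).** *Assume (8). Let $F$ be smooth and compactly supported in $t>0$, $r>r_+$, and let $u$ be the exact retarded solution. Then there is a unique matched solution $u_L$, and for all $k$ and $n$,*

$$
\|\partial_t^k(u_L-u)\|_{\mathcal X_0}+\sup_{v\in\mathbb R,\ r_+\le r\le r_1}\big|\partial^{\le k}\big(\Delta(u_L-u)\big)\big|\le C_{k,n}R^{-3/2}L^{-n}. \tag{9}
$$

*Here $\partial^{\le k}$ denotes derivatives in ingoing coordinates, and $C_{k,n}$ is independent of $L$, $R$ and $\mathsf N$. Both waveforms exist, and*

$$
\|\mathcal N[u_L]-\mathcal N[u]\|_{L^2(d\tau\,d\Omega)}\le C_{n,R'}\,L^{-n}. \tag{10}
$$

Setting $L=1$ gives the following.

**Corollary.** *On every subextremal Kerr background, the condition $\psi_0=0$ on a sufficiently distant boundary of any shape is stable in the sense of Theorem 1. Its error is $O(R^{-3/2})$, uniformly in time.*

## IV. Proofs

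We first find a positive energy identity in $r\ge5$ that survives the truncation. It leaves one boundary term, which represents the black hole. We show that this term has a favorable sign for all high-frequency modes. The remaining modes are controlled by duality.

### A. Estimates away from the hole

Expanding (1) gives

$$
\mathcal Tu=\rho u_{tt}+\beta u_{t\phi}+(\gamma+4ia\cos\theta)u_t-\kappa u_\phi-(\Delta u_r)_r+Du+\frac{a^2}{\Delta}u_{\phi\phi}+\frac{4(r-1)^2}{\Delta}u,
$$

$$
\rho=\frac{(r^2+a^2)^2}{\Delta}-a^2\sin^2\theta,\quad
\beta=\frac{4ar}{\Delta},\quad
\gamma=\frac{4(r^3-3r^2+a^2r+a^2)}{\Delta},\quad
\kappa=\frac{4a(r-1)}{\Delta}.
$$

Let $\mathfrak a$ be the quadratic form of the last three terms of $\mathcal Tu$. By (3) and $(r-1)^2\ge\Delta$,

$$
\mathfrak a=\langle Du,u\rangle-\frac{a^2}{\Delta}\|u_\phi\|^2+\frac{4(r-1)^2}{\Delta}\|u\|^2\ \ge\ \frac{r(r-2)}{\Delta}\|u\|_1^2 .
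$$

We use a multiplier of the type that is standard for damped wave equations. For real $g(r)$ and $k(r)$, the product rule gives

$$
\operatorname{Re}\langle\mathcal Tu,\ gu_t+ku\rangle=\partial_t\mathfrak e-\partial_rJ+\mathfrak b, \tag{11}
$$

where

$$
\begin{aligned}
\mathfrak e&=\tfrac12g\big(\langle\rho u_t,u_t\rangle+\Delta\|u_r\|^2+\mathfrak a\big)+k\operatorname{Re}\langle\rho u_t,u\rangle+\tfrac12k\gamma\|u\|^2,\\
J&=\Delta\operatorname{Re}\langle u_r,gu_t+ku\rangle-\tfrac12k'\Delta\|u\|^2,\\
\mathfrak b&=g\gamma\|u_t\|^2-k\langle\rho u_t,u_t\rangle+g'\Delta\operatorname{Re}\langle u_r,u_t\rangle+k\Delta\|u_r\|^2+k\mathfrak a-\tfrac12(k'\Delta)'\|u\|^2\\
&\quad-(g\kappa+k\beta)\operatorname{Re}\langle u_\phi,u_t\rangle+4ak\operatorname{Re}\langle i\cos\theta\,u_t,u\rangle .
\end{aligned}
$$

The multiplier contains no spatial derivative, so $Qu=0$ implies $Q(gu_t+ku)=0$. The integrated form of (11) therefore holds for matched solutions that are smooth in $t$.

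With $k=0$ and $g=1$, the density $\mathfrak e$ is positive for $r\ge5$, and $|J|+|\mathfrak b|\le C\mathfrak e$. The usual argument with moving radial cutoffs and Gronwall's inequality shows that matched solutions have finite radial propagation speed there.

This also gives uniqueness. Let $F=0$, mollify in $t$, and suppose that $u=0$ for $t<t_0$. The full equation holds in $r<R$, so $u=0$ in $r<r_2$ up to time $t_0+\delta$, for a fixed $\delta>0$. The energy inequality extends this to all $r$, and we iterate.

**Lemma 1.** *(i) For $g=1$ and $k=1/r$, there is $c>0$ with $\mathfrak b\ge cE$ on $r\ge5$.*

*(ii) Let $u$ be an exact or matched solution that is smooth in $t$. Suppose its source has bounded radial support on bounded time intervals. Then, for fixed constants $r_4$ and $C$,*

$$
\|u\|_{\mathcal X_3}^2\le C\int_{\mathbb R}\int_{r_1}^{r_4}E\,dr\,dt+C\|F\|_{\mathcal Y_3}^2 . \tag{12}
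$$

*Proof.* (i) We have $\Delta(\gamma-\rho/r)\ge3r^2(r-4)$, $\kappa+\beta/r=4ar/\Delta$ and $(k'\Delta)'\le0$. With (3) and $\Delta\le r^2$, this gives

$$
\Delta\mathfrak b\ge3r^2(r-4)\|u_t\|^2-\Big(4+\frac4{\sqrt6}\Big)r\|u_t\|\|u\|_1+(r-2)\|u\|_1^2+\frac{\Delta^2}{r}\|u_r\|^2 .
$$

The form is uniformly positive, because $(4+4/\sqrt6)^2<32$ while $12(r-4)(r-2)\ge36$.

(ii) For $g=r^3$ and $k=2r^2$,

$$
\begin{aligned}
\mathfrak b&=r^4\big(2\|u_t\|^2+3\operatorname{Re}\langle u_r,u_t\rangle+2\|u_r\|^2\big)+r^2\big(2\|u\|_1^2-6\|u\|^2\big)+O(r^2E),\\
\mathfrak e&=r^3\big(\tfrac12r^2\|u_t\|^2+2r\operatorname{Re}\langle u_t,u\rangle+4\|u\|^2+\tfrac12r^2\|u_r\|^2+\tfrac12\|u\|_1^2\big)+O(r^3E).
\end{aligned}
$$

Hence $\mathfrak e\ge0$ and $\mathfrak b\ge cr^3E$ for $r\ge r_4/2$, if $r_4>2r_1$ is large. Multiply $g$ and $k$ by a cutoff that rises from 0 at $r_4/2$ to 1 at $r_4$. Integrate (11) up to time $T$, apply the Cauchy–Schwarz inequality to the source term, and let $T\to\infty$. ∎

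From now on, $J$ and $\mathfrak b$ refer to $g=1$, $k=1/r$.

### B. Separated solutions

For real $\omega$, let $\mathcal T_\omega$ and $\mathcal A_\omega$ be the operators obtained from $\partial_t\to-i\omega$. Let $X_p$ and $Y_p$ be the corresponding norms without the time integral. The operator $\mathcal A_\omega$ is self-adjoint. It has an orthonormal basis of spheroidal harmonics $S\propto e^{im\phi}$, with eigenvalues $\Lambda$. For each such mode put

$$
h=(1+\omega^2+|\Lambda|)^{-1/2}.
$$

By (2) and (3), $h^{-2}$ is comparable to $\omega^2+\|S\|_1^2$. Elliptic regularity bounds each $C^k$ norm of $S$ by a power of $1/h$. The zeroth-order part of $\mathcal A_\omega$ equals

$$
\Big(\frac{m+2\cos\theta}{\sin\theta}-a\omega\sin\theta\Big)^2+8a\omega\cos\theta ,
$$

so that

$$
\Lambda\ge(|m|-2-|a\omega|)_+^2-8|a\omega| . \tag{13}
$$

With $K=(r^2+a^2)\omega-am$, we have $\mathcal T_\omega(yS)=(\mathcal Py)S$, where

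$$
\mathcal Py=-(\Delta y')'-(U+i\Gamma)y,\qquad U=\frac{K^2-4(r-1)^2}{\Delta}-\Lambda,\qquad\Gamma=\omega\gamma+m\kappa. \tag{14}
$$

Direct differentiation shows that

$$
K\Gamma=2\Delta\,(K^2/\Delta)'. \tag{15}
$$

Put $\xi=K(r_+)/(r_+-r_-)$. We discard the countably many $\omega$ for which $\xi=0$ for some $m$. The exponents of $\mathcal P$ at $r_+$ are $\pm(1+i\xi)$. We call a solution *ingoing* if it is $(r-r_+)^{-1-i\xi}$ times a function smooth at $r_+$. The ingoing solutions of $\mathcal Py=0$ form a one-dimensional space.

By the closed graph theorem, the constants in (D) are bounded by $C\|F\|_{C^\nu}$ for some $\nu$, when $F$ is supported in a fixed compact set. Since $v^{-2}$ is integrable, a partition of unity in time gives

$$
\sup_{v\in\mathbb R,\ r_+\le r\le r_b}|\partial^{\le k}(\Delta u)|\le C\|F\|_{C^\nu} \tag{16}
$$

for all sources supported in $t\ge0$ and in a fixed compact spatial set. For compactly supported $F$, (D) also shows that the Fourier transform of $\Delta u$ in $v$ is smooth up to $r_+$. Every mode of $u$ is therefore ingoing near the horizon.

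**Lemma 2.** *Let $I\subset(r_+,\infty)$ be a compact interval. There are $C$ and $\nu$ such that, for every mode and every $\sigma\in C_c^\infty(I)$, the equation $\mathcal Pz=\sigma$ has a solution that is ingoing near $r_+$ and satisfies*

$$
\|z\|_{C^1(I)}+\|zS\|_{X_3}\le Ch^{-\nu}\|\sigma\|_{C^\nu}.
$$

*It is the only solution that is ingoing near $r_+$ and has finite $X_3$ norm.*

*Proof.* Take $F=\chi(t)e^{-i\omega t}\sigma S$, where $\chi$ is a fixed bump function of integral 1. Let $z$ be the $S$ component, at frequency $\omega$, of the Fourier transform of the retarded solution $u$. The local bound and the ingoing property follow from (D).

By (D) and (12), $u\in\mathcal X_3$. Apply (12) to the convolutions of $u$ in time with arbitrary test functions. Plancherel's theorem then gives the fixed-frequency version of (12) at almost every frequency. On bounded radial intervals the transform is continuous in frequency, so Fatou's lemma gives it at every frequency. This proves the $X_3$ bound.

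Let $d$ be the difference of two such solutions. Let $\tilde z$ be the solution just constructed for an arbitrary test function $\tilde\sigma$. The Wronskian $\Delta(d'\tilde z-d\tilde z')$ vanishes near $r_+$. It tends to zero along a sequence $r\to\infty$, because both $X_3$ norms are finite. Hence $\int d\,\tilde\sigma\,dr=0$, and $d=0$. ∎

### C. High frequencies

**Lemma 3.** *There is $h_0>0$ such that, for every mode with $h<h_0$ and every ingoing solution of $\mathcal Py=0$, the field $e^{-i\omega t}yS$ has $J(r)\ge0$ for all $r\ge r_1$.*

*Proof.* By (11) and Lemma 1, $J'=\mathfrak b\ge cE$ for $r\ge5$. It is therefore enough to find one point of $[5,r_1]$ at which $J\ge0$. On this interval $E$ is comparable to $h^{-2}|y|^2+|y'|^2$. The flux $j=-\omega\operatorname{Im}(\Delta y'\bar y)$ satisfies

$$
j'=\omega\Gamma|y|^2\quad(r>r_+),\qquad |J-j|\le ChE\quad(5\le r\le r_1). \tag{17}
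$$

Suppose the lemma fails along a sequence with $h\to0$. After passing to a subsequence, $(h\omega,hm,h^2\Lambda)\to(\hat\omega,\hat m,\hat\Lambda)$. By (13),

$$
\hat\omega^2+\hat\Lambda=1,\qquad\hat\Lambda\ge(|\hat m|-|a\hat\omega|)_+^2 .
$$

Let $\hat K$ and $\hat\Gamma$ be the limits of $hK$ and $h\Gamma$. Then $h^2U\to W:=\hat K^2/\Delta-\hat\Lambda$.

Suppose that $\hat\omega\hat K\le0$ at some $r\ge r_+$. There,

$$
|\hat K|=|a\hat m|-(r^2+a^2)|\hat\omega|\le|\hat m|-|a\hat\omega|,
$$

and either $\hat\omega=0$ or $|\hat m|>|a\hat\omega|$. Consequently

$$
\hat\omega\hat K(r)\le0\quad\Longrightarrow\quad\hat\Lambda>0\ \text{ and }\ \hat K(r)^2\le\hat\Lambda . \tag{18}
$$

*Growth through a barrier.* Suppose $W<0$ on a compact interval $I\subset(r_+,\infty)$. Divide it into consecutive thirds $I_1,I_2,I_3$. For a cutoff $\chi$ supported in $I$, the real part of $\int\chi^2\bar y\,\mathcal Py=0$ gives

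$$
\int\chi^2|y|^2\le Ch^2\int\chi'^2|y|^2 .
$$

Iterating this and using the equation, we obtain $\|y\|_{C^{\nu+1}(I_2)}\le C_nh^n\|y\|_{L^2(I)}$ for every $n$.

Now let $\chi$ equal 1 to the left of $I_2$ and 0 to its right. Lemma 2, applied to $z=\chi y$, gives $\|y\|_{L^2(I_1)}\le Ch^{-\nu}\|y\|_{C^{\nu+1}(I_2)}$. The contribution of $I_1$ can therefore be absorbed. Writing $I_2\cup I_3=[b_1,b_2]$, we conclude that

$$
|y(b_1)|+|y'(b_1)|\le C_nh^n\|y\|_{L^2(b_1,b_2)}\quad\text{for every }n. \tag{19}
$$

*Case 1: $W<0$ somewhere in $[5,r_1]$.* Choose $I\subset[5,r_1]$. By (19), for small $h$,

$$
J(b_2)\ge J(b_1)+ch^{-2}\|y\|^2_{L^2(b_1,b_2)}\ge0,
$$

which is a contradiction.

In the remaining cases $W\ge0$ on $[5,r_1]$. Since $\Delta(5)\ge15$, (18) gives $\hat\omega\hat K(5)>0$. In particular $\hat\omega\ne0$, so the analytic function $W$ is positive on some interval $[c_1,c_2]\subset[5,r_1]$.

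On that interval $\mathcal E=|\Delta y'|^2+\Delta U|y|^2$ is comparable to $E$, and (14) gives $|\mathcal E'|\le C\mathcal E$. Hence $J(c_2)\ge J(c_1)+c'E(c_1)$ with $c'>0$. By (17), we reach a contradiction once we show that

$$
j(c_1)\ge-o(1)\,E(c_1). \tag{20}
$$

*Case 2: $W<0$ somewhere in $(r_+,5)$.* Then $\hat\Lambda>0$. Let $r_0\le5$ be the supremum of such points. On $[r_0,5]$ we have $\hat K^2\ge\Delta\hat\Lambda>0$, so $\hat\omega\hat K>0$ there. By analyticity, $W<0$ and $W'>0$ just to the left of $r_0$. Choose $I$ there, so close to $r_0$ that $\hat\omega\hat K>0$ on $I$. By (15), $\hat\omega\hat\Gamma>0$ on $I$. Moreover,

$$
\frac{\Delta\,\hat\omega\hat\Gamma}{4(r-1)}=\hat\omega^2\Big[(r-1)^2-3+a^2-\frac{2(1-a^2)}{r-1}\Big]+a\hat\omega\hat m
$$

increases with $r$. Thus $\omega\Gamma\ge ch^{-2}$ on $[b_1,r_1]$. Equations (17) and (19) give $j(c_1)\ge j(b_2)\ge0$, which proves (20).

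*Case 3: $W\ge0$ on $(r_+,r_1]$.* A zero of $\hat K$ in $[r_+,r_1]$ would make $W$ negative nearby, by (18). Hence $\hat\omega\hat K>0$ on this interval, and $\omega\xi>0$ for small $h$. This is the observation of [17] that superradiant frequencies always meet a barrier.

Put $\mathcal D=\partial_r-iK/\Delta$ and $\mathcal D^\dagger=\partial_r+iK/\Delta$. We use the Teukolsky–Starobinsky identities [16,18] in the following form. The function $\tilde y=\Delta(\mathcal D^\dagger)^4(\Delta y)$ solves the equation with the complex conjugate coefficients of $\mathcal P$, and

$$
\Delta\mathcal D^4(\Delta\tilde y)=\mathfrak c\,y,\qquad\mathfrak c\ge0\ \text{ for real }\omega .
$$

As in [16], the Wronskian $\mathcal W=\Delta\big(y'\,\overline{\tilde y}-y\,\overline{\tilde y}{}'\big)$ is then constant.

We first evaluate it at the horizon. Let $x=r-r_+$ and $d=r_+-r_-$. The leading terms of the two solutions are $y_0x^{-1-i\xi}$ and $\tilde y_0x^{1-i\xi}$. The second identity gives

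$$
\mathfrak c\,y_0=4id^2\xi(1-i\xi)(1+4\xi^2)\,\tilde y_0 .
$$

Since $\mathcal W=-2d(1+i\xi)y_0\overline{\tilde y_0}$, we find

$$
i\omega\mathcal W=\frac{\omega\,\mathfrak c\,|y_0|^2}{2d\,\xi(1+4\xi^2)}\ \ge0. \tag{21}
$$

Next we evaluate it on $[c_1,c_2]$. Put $p=\operatorname{sgn}(\hat\omega)\sqrt{\Delta W}$, and define $y_\pm$ by

$$
y=y_++y_-,\qquad h\Delta y'=ip(y_+-y_-).
$$

Equation (14) becomes $h\Delta y_\pm'=\pm ip\,y_\pm$, up to a coefficient matrix that tends to zero with all its derivatives. To leading order, $h\Delta\mathcal D^\dagger$ therefore multiplies $y_\pm$ by $i(\hat K\pm p)$. It follows that

$$
h^5\mathcal W=\frac{2ip}{\Delta^2}\Big[(\hat K+p)^4|y_+|^2-(\hat K-p)^4|y_-|^2\Big]+o(1)\big(|y_+|^2+|y_-|^2\big).
$$

The quantities $\hat\omega$, $\hat K$ and $p$ have the same sign, so $|\hat K-p|<|\hat K+p|$. Hence (21) implies $|y_+|^2\le|y_-|^2$ for small $h$. Since $h^2j=h\omega p\,(|y_-|^2-|y_+|^2)$, this proves (20). ∎

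### D. Stability

We approximate the constraint $Qu=0$ by adding a penalty $\mu Qu$ to the equation. Fix a smooth function $\zeta_0$ that vanishes below $r_2/r_3$ and equals 1 above 1, and put $\zeta(r)=\zeta_0(r/R)$. Then $\zeta=0$ for $r\le r_2$, and for every field $w$,

$$
Q(w-\zeta P_L^\perp w)=0. \tag{22}
$$

**Lemma 4.** *There are $C_0$ and $C$ such that the following holds under (8), for all $\mu\ge0$ and all retained $\omega$. Let $u\in X_0$ solve $(\mathcal T_\omega+\mu Q)u=f$ in $r>r_1$, with $f\in Y_0$ supported in $r\ge r_2$. Suppose that on $(r_1,r_2)$ each mode of $u$ is the restriction of an ingoing solution. Then*

$$
\|u\|_{X_0}^2+\mu\|Qu\|_{Y_0}^2\le C\|f\|_{Y_0}^2 . \tag{23}
$$

*Proof.* The operator $\mathcal T_\omega$ is elliptic for $r>5$, so $u\in H^2_{\rm loc}$. Apply (11) to $e^{-i\omega t}u$ and integrate from $r_*\in(r_1,r_2)$ to infinity. Since $|J|\le CrE$, the outer boundary term vanishes along a sequence of radii. We obtain

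$$
c\int_{r_*}^\infty E\,dr+\mu\|Qu\|_{Y_0}^2+J(r_*)\le C\|f\|_{Y_0}\|u\|_{X_0}.
$$

The term $J(r_*)$ is a sum over modes, and those with $h<h_0$ contribute nonnegatively by Lemma 3. Letting $r_*\downarrow r_1$ gives

$$
\|u\|_{X_0}^2+\mu\|Qu\|_{Y_0}^2\le C\|f\|_{Y_0}^2+C\sum_{h\ge h_0}\big(|y(r_1)|^2+|y'(r_1)|^2\big), \tag{24}
$$

where $y=\langle u,S\rangle$. For the modes in this sum, $|\omega|$ and $\|S\|_1$ are bounded. Their number is therefore bounded, and $\|P^\perp_{L-2}S\|\le C/L$.

We estimate each of them by the duality argument of Schatz [19]. Let $\sigma\in C_c^\infty(r_1,r_2)$, take $z$ from Lemma 2, and test the equation against

$$
w=\bar zS-\zeta\bar zP_L^\perp S .
$$

The penalty term drops out by (22). On integrating by parts, the boundary term at $r_1$ is a Wronskian of two ingoing solutions, and it vanishes. The term at infinity vanishes along a sequence, because $u\in X_0$ and $zS\in X_3$. Since $\mathcal T_\omega^*(\bar zS)=\bar\sigma S$, we get

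$$
\int y\sigma\,dr=\int\langle f,w\rangle\,dr+\int\langle u,G\rangle\,dr,
$$

$$
G=\mathcal T_\omega^*(\zeta\bar zP_L^\perp S)=-\big[2\Delta\zeta'\bar z'+(\Delta\zeta')'\bar z\big]P_L^\perp S+\zeta\bar z\,[\mathcal A_\omega,P_L^\perp]S .
$$

The field $G$ is supported in $r\ge r_2R/r_3$. By (4),

$$
\int r\|G\|^2dr\le\frac{C}{RL^2}\|zS\|_{X_3}^2,\qquad\int r\|w\|^2dr\le C\|zS\|_{X_3}^2 .
$$

Lemma 2 now gives

$$
\Big|\int y\sigma\,dr\Big|\le C\|\sigma\|_{C^\nu}\big(\|f\|_{Y_0}+R^{-1/2}L^{-1}\|u\|_{X_0}\big).
$$

Choose $\sigma=\chi\bar y$, with $\chi\ge0$ a fixed bump function. On $[r_1,r_2]$ the function $y$ solves an ordinary differential equation whose parameters lie in a compact set. Hence $\|\sigma\|_{C^\nu}$ and $(\int\chi|y|^2)^{1/2}$ are both comparable to $|y(r_1)|+|y'(r_1)|$. The sum in (24) is therefore at most

$$
C\|f\|_{Y_0}^2+\frac{C}{RL^2}\|u\|_{X_0}^2 .
$$

The last term is absorbed when $C_0$ is large. ∎

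An estimate at real frequencies does not by itself exclude growing solutions. We exclude them by continuity in $\mu$, starting from the untruncated problem.

*Proof of Theorem 1.* Let $\mathcal Y^+$ be the space of sources in the theorem, and let $\mathcal G$ be the exact retarded solution operator. If $H\in\mathcal Y^+$ is smooth and compactly supported, then $\mathcal GH\in\mathcal X_0$ by (D) and (12), and its modes are ingoing. Lemma 4 with $\mu=0$ and Plancherel's theorem show that $\mathcal G:\mathcal Y^+\to\mathcal X_0$ is bounded.

The ingoing condition on $(r_1,r_2)$ is closed under convergence in $X_0$. By density it holds for every $H\in\mathcal Y^+$, at almost every $\omega$.

The operator $Q\mathcal G$ is bounded on $\mathcal Y^+$. Given $H\in\mathcal Y^+$, the field $u=\mathcal GH$ solves

$$
(\mathcal T+\mu Q)u=F,\qquad F=(1+\mu Q\mathcal G)H .
$$

Lemma 4 gives $\|u\|_{\mathcal X_0}\le C\|F\|_{\mathcal Y_0}$, and hence

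$$
\|H\|_{\mathcal Y_0}\le(1+C\mu)\,\|(1+\mu Q\mathcal G)H\|_{\mathcal Y_0}.
$$

By the method of continuity, $1+\mu Q\mathcal G$ is invertible on $\mathcal Y^+$ for every $\mu\ge0$. Each $F\in\mathcal Y^+$ thus has a retarded penalized solution $u_\mu$, with

$$
\|u_\mu\|_{\mathcal X_0}^2+\mu\|Qu_\mu\|_{\mathcal Y_0}^2\le C\|F\|_{\mathcal Y_0}^2 .
$$

Let $\chi(r)$ fall from 1 to 0 inside $(r_1,r_2)$. Then $\chi u_\mu$ is the exact retarded solution with source $[\mathcal T,\chi]u_\mu$, and this source is bounded in $L^2$. The standard finite-time energy estimate bounds $u_\mu$ in $H^1_{\rm loc}$ on all of $r>r_+$.

Take a weak limit as $\mu\to\infty$. It satisfies $Qu=0$ and the asserted bound. It also satisfies (6), because the penalty vanishes against every $w$ with $Qw=0$. Uniqueness was shown in Section IV A. ∎

### E. Convergence

*Proof of Theorem 2.* Each field $\mathcal A^i\partial_t^j\partial_\phi^lu$ is a retarded solution with a smooth compactly supported source. It therefore lies in $\mathcal X_3$. Multiplication by $\cos\theta$ is bounded in every Sobolev norm on the sphere. Solving (2) for $D$ and using induction, we find that all fields $D^i\partial_t^ju$ lie in $\mathcal X_3$. Thus

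$$
\|P^\perp_{L-2}D^i\partial_t^ju\|_{\mathcal X_3}=O(L^{-n})\quad\text{for all }i,j,n. \tag{25}
$$

Put $u^\sharp=\zeta P_L^\perp u$. Then

$$
\mathcal Tu^\sharp=\zeta P_L^\perp F-\big[2\Delta\zeta'\partial_r+(\Delta\zeta')'\big]P_L^\perp u+\zeta[\mathcal T,P_L^\perp]u .
$$

By (4) and (25), $\|\partial_t^ku^\sharp\|_{\mathcal X_3}$ and $\|\partial_t^k\mathcal Tu^\sharp\|_{\mathcal Y_3}$ are $O(L^{-n})$, uniformly in $R$. Both fields are supported in $r\ge r_2R/r_3$. Their $\mathcal X_0$ and $\mathcal Y_0$ norms are therefore $O(R^{-3/2}L^{-n})$.

Let $\eta$ be the matched solution with source $\mathcal Tu^\sharp$, given by Theorem 1. By (22),

$$
u_L=u-u^\sharp+\eta
$$

is the matched solution with source $F$. Theorem 1, invariance under time translations and (12) give

$$
\|\partial_t^k\eta\|_{\mathcal X_0}=O(R^{-3/2}L^{-n}),\qquad\|\partial_t^k\eta\|_{\mathcal X_3}=O(L^{-n}). \tag{26}
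$$

This bounds the first term of (9).

For $r<r_2$ we have $u_L-u=\eta$ and $\mathcal T\eta=0$. The spatial part of $\mathcal T$ is elliptic on $(r_1,r_2)$. Hence (26) and the Sobolev inequality bound every $C^\nu$ norm of $[\mathcal T,\chi]\eta$ by $O(R^{-3/2}L^{-n})$, with $\chi$ as in the previous proof. Applying (16) to $\chi\eta$ bounds the second term of (9).

It remains to treat the waveform. In the time domain $\mathcal D=\partial_r+\mathcal K/\Delta$, and (1) factorizes as

$$
\mathcal T=-\Delta\mathcal D\Big(\partial_r-\frac{\mathcal K-\Delta'}{\Delta}\Big)+6r\partial_t+2+\mathcal A .
$$

Differentiating (7), we obtain for any field $w$

$$
\mathcal DZ[w]=\frac{r^3}{\Delta}(\mathcal B-\mathcal T)w,\qquad
\mathcal B=\mathcal A+2+\frac6r-\frac{6a^2}{r^2}-\frac{6a}{r}(a\partial_t+\partial_\phi). \tag{27}
$$

In outgoing coordinates $\mathcal D=\partial_r$, and the change of coordinates preserves the $L^2(dt\,d\Omega)$ norm at each radius. Write $\partial_t\mathcal DZ[w]=(r^3/\Delta)H$. Integrate in $r$, and use the Cauchy–Schwarz inequality with $\int^\infty r^{-2}dr<\infty$. This shows that $\mathcal N[w]$ exists and obeys

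$$
\|\mathcal N[w]\|^2_{L^2}\le C\int_{\mathbb R}\Big(\int_{R'}^{R'+1}\|\partial_tZ[w]\|^2dr+\int_{R'}^\infty r^4\|H\|^2dr\Big)dt, \tag{28}
$$

whenever the right side is finite.

For $r>R'$ we have $u_L-u=\eta-P_L^\perp u$ and $\eta=P_L\eta$. Both $Z$ and $\mathcal D$ commute with $P_L$. For $w=u$, $w=P_L^\perp u$ and $w=\eta$, equation (27) therefore gives, respectively,

$$
H=\partial_t(\mathcal Bu-F),\qquad
H=P_L^\perp\partial_t(\mathcal Bu-F),\qquad
H=P_L\partial_t\big(\mathcal B\eta-[\mathcal T,P_L^\perp]u\big).
$$

Each is a time derivative, and the $\mathcal X_3$ norm controls time derivatives with the weight $r^4$. On the range of $P_L$, the operators $D$ and $\partial_\phi$ have norm $O(L^2)$. By (25) and (26), the right side of (28) is finite in the first case and $O(L^{-n})$ for every $n$ in the other two. This proves (10). ∎

## V. Conclusion

We have constructed a Cauchy-perturbative matching scheme for gravitational perturbations of any subextremal Kerr black hole. It is stable for all time, and it converges faster than any power of the multipole cutoff, both near the hole and at null infinity. The key property is that the equation for $\psi_0$ has a positive energy identity in $r\ge5M$ whose multiplier contains no spatial derivative. This identity is unaffected by the multipole cutoff and by the shape of the boundary.

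The result has three limitations. The threshold $C_0$ comes from (D) and from compactness arguments, so we have no numerical value for it and no control as $|a|\to M$. The power $R^{-3/2}$ is not claimed to be sharp. Finally, the analysis concerns the linear gauge-invariant field in the principal tetrad, before any radial or temporal discretization. Coupling the scheme to a nonlinear metric evolution also requires boundary conditions for the gauge and constraint modes, which we have not treated.
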